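\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\unsat}{\operatorname{unsat}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Enc}{\operatorname{Enc}}

\title{Hardness of Max-Volume Selection in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{max-volume selection}, the continuous form of maximum coverage, we choose $k$ of $n$ given objects so that their union is as large as possible. The greedy algorithm achieves factor $1-1/e$. Bhore, Chan, and Manurangsi gave an EPTAS for fat convex objects and left open whether boxes in fixed dimension admit a PTAS. We prove two lower bounds that hold already in the plane.
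\begin{enumerate}
\item For \emph{axis-aligned rectangles}, the problem is APX-hard. Hence, unless $\mathrm{P}=\mathrm{NP}$, boxes admit no PTAS in any dimension $d\ge2$.
\item For \emph{rotated rectangles} of equal area, and for triangles of equal area, greedy is optimal: no polynomial-time algorithm achieves factor $1-1/e+\eps$ unless $\mathrm{NP}\subseteq\mathrm{TIME}(2^{n^{o(1)}})$.
\end{enumerate}
Both results rest on a new PCP theorem in which the verifier picks a random cell of a planar grid and reads only bits attached to rectangles containing that cell.
\end{abstract}

\section{Introduction}

The greedy algorithm approximates max coverage within $1-1/e$~\cite{NWF}, and no better constant is possible for general set systems unless $\mathrm{P}=\mathrm{NP}$~\cite{Feige}. We study the case where the sets are convex objects and coverage is measured by volume. Following Bhore, Chan, and Manurangsi~\cite{BCM}, we call this \emph{max-volume selection}. On the line, dynamic programming solves it exactly. We ask what happens one dimension higher:

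\begin{quote}
\emph{Does max coverage become easy when the sets are simple planar shapes and the objective is their area?}
\end{quote}

\paragraph{Prior work on discrete geometric covering.}
When the goal is to cover a finite point set, local search gives a PTAS for disks and similar objects~\cite{CDRS}, and $1-1/e$ can be beaten whenever the 2-shallow cell complexity is linear~\cite{BCM}. For axis-aligned rectangles the problem is APX-hard~\cite{BKL}. Hardness results for related covering problems appear in~\cite{CG,EGR}. These reductions are free to place points only where the objects meet in the intended way. Area allows no such freedom, because every overlap counts in proportion to its size.

\paragraph{Prior work on max-volume selection.}
The continuous problem can indeed be easier. It has an EPTAS in every fixed dimension for boxes anchored at the origin~\cite{BCE} and for fat convex objects~\cite{BCM}, although both classes contain APX-hard discrete cases. The closest earlier lower bounds are those of~\cite{BCM}: APX-hardness for boxes in unbounded dimension, and NP-hardness of $(1-\Omega(1/\log n))$-approximation for boxes in 3D. The second bound limits the running time of a PTAS but does not exclude one, and neither applies in the plane.

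\paragraph{Main new results.}
Our first theorem settles the PTAS question for boxes in every dimension.

\begin{theorem}\label{thm:apx}
There is a constant $\eps_0>0$ such that max-volume selection for axis-aligned rectangles in the plane is NP-hard to approximate within $1-\eps_0$.
\end{theorem}

Our second theorem determines the approximation threshold for planar convex objects. Without fatness, the best factor drops from $1-\eps$ to that of arbitrary set systems.

\begin{theorem}\label{thm:tight}
Assume $\mathrm{NP}\not\subseteq\mathrm{TIME}(2^{n^{o(1)}})$, which follows from the Exponential Time Hypothesis. For every $\eps>0$, no polynomial-time algorithm approximates max-volume selection within $1-1/e+\eps$ for rotated rectangles of equal area in the plane. The same holds for triangles of equal area.
\end{theorem}

Both theorems concern the unweighted problem, so they also hold for the weighted one. See Table~\ref{tbl}. We do not determine the exact threshold for axis-aligned rectangles.

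\begin{table}[h]\centering\small
\begin{tabular}{lcc}
objects in the plane & approx.\ factor of poly-time algs. & hardness of approximation\\\hline
anchored rectangles & exact (see~\cite{BCE}) & none\\
fat convex objects & $1-\eps$~\cite{BCM} & none\\
axis-aligned rectangles & $1-1/e$ & {\bf APX-hard (Sec.~\ref{sec:apx})}\\
rotated rectangles, triangles & $1-1/e$ & {\bf\boldmath $1-1/e+\eps$ (Sec.~\ref{sec:tight})}\\\hline
\end{tabular}
\caption{Max-volume selection in the plane. Bold entries are proved here.}\label{tbl}
\end{table}

\paragraph{Techniques.}
Section~\ref{sec:pcp} builds a hard constraint satisfaction problem (CSP) whose variables are rectangles and whose constraints are spread uniformly over a grid. It uses a variant of the sum-check protocol~\cite{LFKN} that remains sound when the prover sees the future in a constant fraction of the rounds. Merging several claims at random is a standard device (cf.~\cite{GKR}). Certifying a bit of a codeword by a proof comes from relaxed local decoding~\cite{BGHSV}, and our recursion is proof composition~\cite{AS,BGHSV,DR}.

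Some variables of this CSP hold slightly more than a constant number of bits. Section~\ref{sec:apx} represents them geometrically with a loss that does not depend on their length. The gadget uses dyadic rectangles like those of Pach and Tardos~\cite{PT}.

Section~\ref{sec:tight} amplifies a small gap by repeatedly substituting an instance into itself. For this to work, overlapping copies must behave independently. We prove this by combining a Littlewood--Paley estimate with the repeated Cauchy--Schwarz argument of~\cite{BNS,Gowers}.

\section{Preliminaries}

The columns and rows of a \emph{grid} are indexed by binary strings in lexicographic order. A \emph{dyadic interval of level $l$} consists of the strings with a given $l$-bit prefix, and a \emph{dyadic rectangle} is a product of two dyadic intervals. A \emph{segment} is a dyadic rectangle inside one row or one column. We refine a grid by appending bits to the indices.

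\begin{definition}
A \emph{grid CSP} consists of a grid, some \emph{slots}, and a \emph{test} for each cell. A slot is a partition of the grid into dyadic rectangles. In a \emph{Boolean slot}, each rectangle holds one bit. In a \emph{register slot}, each rectangle is a vertical segment, called a \emph{register}, and holds $\ell$ bits. The test of a cell is a predicate on specified bits of the rectangles containing it.

We call $\ell$ the \emph{length}. The CSP has \emph{width} $D$ if it has at most $D$ slots and each test reads at most $D$ bits. Its value $\unsat$ is the least fraction of tests failed by an assignment. It is \emph{simple} if it has one register slot and each test reads one register bit. The position of that bit is the \emph{address} of the cell.
\end{definition}

\begin{lemma}\label{lem:simple}
A grid CSP of width $D$ can be turned into a simple one with width $O(D)$, the same length, and $O(D^2)$ times as many cells. Satisfiability is preserved, and $\unsat$ decreases by a factor of at most $O(D^2)$.
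\end{lemma}
\begin{proof}
Round $D$ up to a power of two and split each cell into $D\times D$ subcells. Add $D$ Boolean slots whose rectangles are the old cells. They hold claimed values for the bits read by the old test. In the $j$-th subcolumn of every column, keep only the $j$-th register slot, using dummy registers and reads where needed.

The subcell in subrow $i$ and subcolumn $j$ applies the old test to the claimed values and checks all claims about Boolean slots. It also checks the $i$-th claim if that claim concerns the $j$-th register slot. Every failed old test leads to a failed subcell.
\end{proof}

A \emph{split assignment} fills the registers as usual, but gives each rectangle of a Boolean slot one bit for each of its rows and one for each of its columns. It \emph{satisfies} a cell if the row bit and column bit there agree in every Boolean slot and the test passes on these values.

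\begin{lemma}\label{lem:split}
Every split assignment leaves a fraction at least $\unsat/(3D+1)$ of the cells unsatisfied.
\end{lemma}
\begin{proof}
Let $Q$ be a rectangle of a Boolean slot in which a fraction $\delta_Q$ of the cells is unsatisfied. Pick cells $p,p'\in Q$ at random, and let $p''$ be the cell in the row of $p$ and the column of $p'$. With probability at least $1-3\delta_Q$ all three are satisfied, and then $p$ and $p'$ see the same value. So one value is seen by all but a $3\delta_Q$ fraction of $Q$. Assign it to $Q$ and sum over the slots.
\end{proof}

We use two standard results.

\begin{fact}[PCP theorem~\cite{AS,ALMSS}]\label{fact:pcp}
For some $\delta>0$, it is NP-hard to distinguish satisfiable 3CNF formulas from those in which every assignment violates at least a $\delta$ fraction of the clauses.
\end{fact}

\begin{fact}[PCPs of proximity~\cite{BGHSV,DR,Dinur}]\label{fact:pcpp}
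There are a constant $\rho\in(0,1)$ and a polynomial-time algorithm that maps a circuit with input $y$ to a list of constraints, each on $O(1)$ bits of $y$ and of an auxiliary string $\pi$, with the following properties. If $y$ is accepted, some $\pi$ satisfies all constraints. If $y$ differs from every accepted input in more than $1/500$ of its bits, every $\pi$ violates at least a $\rho$ fraction of the constraints.
\end{fact}

In both facts, repeating constraints lets us make their number any larger power of two. This loses at most a factor of two, which we absorb into $\delta$ and $\rho$.

\section{A PCP Theorem on the Grid}\label{sec:pcp}

In this section we prove the following.

\begin{theorem}\label{thm:grid}
There are constants $D,\delta>0$ and a polynomial-time reduction from 3SAT instances of size $n$ to simple grid CSPs of width $D$ and length $(\log\log\log n)^{O(1)}$ such that:
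\begin{itemize}
\item (YES) A satisfiable formula gives a satisfiable CSP.
\item (NO) An unsatisfiable formula gives a CSP with $\unsat\ge\delta$.
\end{itemize}
\end{theorem}

\paragraph{Intuition.}
A single register holding the entire PCP proof gives a hard grid CSP, so the task is to shorten registers. We spread a register over many columns, one for each random string $\xi$, and store only a short fingerprint in each. A row justifies its claim about a register bit by an interactive proof that ends at the fingerprint. The message of round $t$ may depend only on the first $t$ symbols of $\xi$, which says exactly that it is stored on a dyadic interval. A cell can check this for only one $t$, so the protocol must tolerate rounds in which the rule is broken.

\subsection{Reading a Bit from a Fingerprint}

Consider a register with $n$ bits. Let $h=\lceil\log n\rceil$ and $m=\lceil\log n/\log h\rceil$. Pad with zeros and regard the content as a function $A:\{0,\ldots,h-1\}^m\to\{0,1\}$. Let $R\in[4m,8m)$ be a power of two, and let $\FF$ be a field of characteristic two with $20Rh\le|\FF|<40Rh$. Note that $|\FF|^R=\poly(n)$.

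A \emph{transcript} $T$ consists of field elements $T_{t,k,j}$, for $0\le t\le R$, $0\le k<m$ and $0\le j<h$, together with a \emph{fingerprint} $c\in\FF^R$. We write $T_{\le t}$ for the entries whose first index is at most $t$. Given an address $i=(i_1,\ldots,i_m)$, put $S_{t,k}=T_{t,k,i_{k+1}}$ for $k<m$, and $S_{t,m}=c_t$ for $t\ge1$. The \emph{claim} of $T$ is $S_{0,0}$. For $\xi\in\FF^R$, we call $T$ \emph{valid for $(i,\xi)$} if its claim is $0$ or $1$ and
\begin{equation}\label{eq:valid}
S_{t+1,k+1}=\sum_{s=0}^t\sum_{j=0}^{h-1}\xi_{t+1}^{\,sh+j}\,T_{s,k,j}\qquad(0\le t<R,\ 0\le k<m).
\end{equation}

\begin{lemma}\label{lem:honest}
For all $A,i,\xi$ there is a valid transcript with claim $A(i)$, in which $T_{\le t}$ depends only on $A,i,\xi_1,\ldots,\xi_t$, and the fingerprint depends only on $A$ and $\xi$.
\end{lemma}
\begin{proof}
Define $\psi_{t,k}:\{0,\ldots,h-1\}^k\to\FF$ as follows. Let $\psi_{0,0}=1$, let $\psi_{t,k}=0$ if exactly one of $t,k$ is zero, and let
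\[\psi_{t+1,k+1}(w,j)=\sum_{s\le t}\xi_{t+1}^{\,sh+j}\psi_{s,k}(w).\]
Set $T_{t,k,j}=\sum_w\psi_{t,k}(w)A(w,j,i_{k+2},\ldots,i_m)$ and $c_t=\sum_w\psi_{t,m}(w)A(w)$. Then $S_{t,k}=\sum_w\psi_{t,k}(w)A(w,i_{k+1},\ldots,i_m)$ for all $k\le m$. This gives both \eqref{eq:valid} and $S_{0,0}=A(i)$.
\end{proof}

Call a family of transcripts $T(\xi)$ \emph{punctual} if there is a function $W$ such that
\[\Pr_{\xi,t}\big[T(\xi)_{\le t}\ne W(\xi_1,\ldots,\xi_t)\big]\le1/10,\]
where $t$ is uniform in $\{0,\ldots,R-1\}$.

\begin{lemma}\label{lem:punctual}
Let $T(\xi)$ and $T'(\xi)$ be punctual families of transcripts valid for $(i,\xi)$. The probability over $\xi$ that they have equal fingerprints and different claims is at most $1/3$.
\end{lemma}
\begin{proof}
The \emph{stage} of a nonzero array $Z=(Z_{s,k,j})_{s\le t}$ is the largest $k$ that occurs in a nonzero entry. For this $k$, let $P_Z(X)=\sum_{s,j}Z_{s,k,j}X^{sh+j}$. If $t<R$, this is a nonzero polynomial of degree less than $Rh$.

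Fix $\xi$ in the event, and let $Z^t=(T(\xi)-T'(\xi))_{\le t}$. These arrays are nonzero, and their stages never decrease. Suppose that $Z^t$ has stage $k$ and $P_{Z^t}(\xi_{t+1})\ne0$. By \eqref{eq:valid}, the transcripts differ in $S_{t+1,k+1}$. Their fingerprints agree, so $k+1<m$ and the stage increases. Therefore $P_{Z^t}(\xi_{t+1})=0$ for all but at most $m\le R/4$ values of $t$.

Let $W,W'$ witness punctuality. At each of these $t$, either one of $W,W'$ is wrong, or $Z=(W-W')(\xi_1,\ldots,\xi_t)$ is nonzero and $\xi_{t+1}$ is a root of $P_Z$. The array $Z$ is independent of $\xi_{t+1}$. So $3/4$ times the probability of the event is at most $1/10+1/10+1/20$.
\end{proof}

\subsection{Shortening the Registers}

\begin{lemma}\label{lem:shorten}
A simple grid CSP of constant width and length $n$ can be turned in polynomial time into a simple grid CSP of constant width and length $(\log n)^{O(1)}$. Satisfiability is preserved, and $\unsat$ decreases by at most a constant factor.
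\end{lemma}
\begin{proof}
Let $\Enc$ be a binary linear code of relative distance at least $1/4$ that can encode a transcript; shorter strings are padded. Reed--Solomon concatenated with Hadamard gives such a code whose length $L=(\log n)^{O(1)}$ is a power of two. For a transcript $T$, let $y(T)$ list the triples
\[\big(\Enc(T_{\le t})_u,\ \Enc(c)_u,\ S_{0,0}\big)\qquad(0\le t<R,\ u\in[L]).\]
As $T$ ranges over the transcripts valid for $(i,\xi)$, these strings form an $\FF_2$-linear space. It is recognized by a circuit of size $(\log n)^{O(1)}$. Apply Fact~\ref{fact:pcpp} to each of these circuits, with a common number $M$ of constraints.

\paragraph{Construction.}
Append $\xi$ to the column index. Append $(t,u,\mu)$ to the row index, where $\mu\in[M]$. Keep the old Boolean slots, discard the old registers, and add four slots:
\begin{itemize}
\item a bit $b_p$ on each old cell $p$;
\item a bit $w(p,t,u,\xi_1,\ldots,\xi_t)$ on the part of $p$ that has these values of $t,u,\xi_1,\ldots,\xi_t$;
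\item a register $C_{Q,\xi}$ on subcolumn $\xi$ of each old register $Q$;
\item a register holding a pair $(y,\pi)$ on subcolumn $\xi$ of each old cell $p$.
\end{itemize}
Each item partitions the new grid into dyadic rectangles. Let $p$ lie in $Q$ and have address $i$. The new cell $(p,\xi,t,u,\mu)$ checks three things:
\begin{enumerate}
\item the old test of $p$, with $b_p$ in place of the register bit;
\item the $\mu$-th constraint for $(i,\xi)$ on $(y,\pi)$;
\item that the triple of $y$ at $(t,u)$ equals $\big(w(p,t,u,\xi_1,\ldots,\xi_t),\ C_{Q,\xi}[u],\ b_p\big)$.
\end{enumerate}
We analyze this CSP and then make it simple by Lemma~\ref{lem:simple}.

\paragraph{(Completeness)}
Use the transcripts of Lemma~\ref{lem:honest}. Their two independence properties make $w$ and $C$ well defined.

\paragraph{(Soundness)}
Fix an assignment. Decode each word $w(p,t,\cdot,\xi_1,\ldots,\xi_t)$ to an array $W_p(\xi_1,\ldots,\xi_t)$ whose encoding is nearest to it. Likewise decode $C_{Q,\xi}$ to a fingerprint $c_Q(\xi)$.

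Let $\delta_{p,\xi}$ be the fraction of failed tests in subcolumn $\xi$ of $p$. By Fact~\ref{fact:pcpp}, the string $y$ stored there has relative distance at most $1/500+\delta_{p,\xi}/\rho$ from $y(T_p(\xi))$, for some valid transcript $T_p(\xi)$. Hence the triples supplied by $w,C,b$ in check~3 differ from those of $y(T_p(\xi))$ in a fraction at most $3/500+4\delta_{p,\xi}/\rho$ of the positions.

Call $p$ \emph{good} if $\Ex_\xi\,\delta_{p,\xi}\le\rho/1000$. For a good cell, the fraction above averages to at most $1/100$. A word that decodes to something other than the intended message differs from the intended codeword in at least $1/8$ of its positions. So $W_p$ witnesses that $T_p$ is punctual. Also, with probability at least $0.9$ over $\xi$, the transcript $T_p(\xi)$ has fingerprint $c_Q(\xi)$ and claim $b_p$.

By Lemma~\ref{lem:punctual}, two good cells of $Q$ with the same address therefore have the same bit $b_p$. We fill the old registers with these bits, and every good cell passes its old test. By Markov's inequality, the old $\unsat$ is at most $1000/\rho$ times the new one.
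\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
A formula from Fact~\ref{fact:pcp} is a grid CSP with one column, one row per clause, and one register holding all variables. Apply Lemma~\ref{lem:simple}, and then apply Lemma~\ref{lem:shorten} three times.
\end{proof}

\section{Hardness for Axis-Aligned Rectangles}\label{sec:apx}

In this section we prove Theorem~\ref{thm:apx}. Giving each register bit its own share of the area would make the gap tend to zero. We instead encode the whole content of a register as the scale of a pattern of stripes.

\subsection{Storing a Register in a Set of Lines}

Consider a $2^K\times2^K$ grid. Write a column as $x=x_1\cdots x_K$ and a row as $y=y_K\cdots y_1$, with the most significant bit first. In this section $|\cdot|$ denotes density. A \emph{patch of layer $j$} is a dyadic rectangle that fixes $x_1,\ldots,x_j$ and $y_K,\ldots,y_j$, with $x_j=y_j=0$. Every patch has density $2^{-K-1}$, and the patches of layer $j$ tile $\{x_j=0\}\times\{y_j=0\}$.

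The next lemma says that patches cannot nearly tile a much larger product set, and that the columns of a nearly tiled product set determine a layer.

\begin{lemma}\label{lem:label}
Every set $X$ of columns has a label $j(X)\in[K]$ with the following property. Let $Y$ be a set of rows. Take any family of patches with layers in $\Lambda\subseteq[K]$, let $F(x,y)$ count those containing $(x,y)$, and let $B=\{F\ne\one_{X\times Y}\}$. For every $0<\tau\le1/25$,
\[|X||Y|\le\tfrac14+6\tau+16|B|/\tau^2.\]
If $j(X)\notin\Lambda$, then $|X||Y|\le32|B|/\tau^2$.
\end{lemma}
\begin{proof}
Let $j(x)$ be the largest $j$ such that $X$ has density below $3/4$ among the columns with prefix $x_1\cdots x_{j-1}$. Let $j'(y)$ be the smallest $j$ such that $Y$ has density below $3/4$ among the rows with prefix $y_K\cdots y_{j+1}$. Either may be undefined. Let $j(X)$ be the value taken by $j(x)$ on more than half of $X$, or $1$ if there is no such value.

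Let $B^*$ be the union of the dyadic rectangles in which $B$ has density at least $\tau$. Doob's inequality bounds the dyadic maximal operator on $L^2$ by $2$. Applying it once in each coordinate gives $|B^*|\le16|B|/\tau^2$.

Take $(x,y)\in(X\times Y)\setminus B^*$. It lies in exactly one chosen patch $I_0\times J_0$, say of layer $j$. Let $I_1$ and $J_1$ be the dyadic siblings of $I_0$ and $J_0$. The density of $B$ is below $\tau$ in $I_0\times J_0$, and below $4\tau$ in each $I_a\times J_b$. Any other patch that meets these four rectangles is either \emph{wider}, and spans $I_0\cup I_1$, or \emph{taller}, and spans $J_0\cup J_1$. Let $X'\subseteq I_1$ be the columns met by chosen taller patches, and let $Y'\subseteq J_1$ be the rows met by chosen wider patches.

If a row of $J_0$ is outside $Y$ or meets a chosen wider patch, then that entire row of $I_0\times J_0$ lies in $B$. So fewer than a $\tau$ fraction of the rows of $J_0$ are of this kind. On every other row of $J_0$, the columns in $(X\cap I_1)\setminus X'$ give uncovered points of $X\times Y$. Hence $(X\cap I_1)\setminus X'$ has density at most $4\tau/(1-\tau)\le5\tau$ in $I_1$. Symmetrically, $(Y\cap J_1)\setminus Y'$ has density at most $5\tau$ in $J_1$.

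A point of $X'\times J_1$ lies in $B$ unless its row is in $Y\setminus Y'$. So $X'$ has density at most $4\tau/(1-5\tau)\le5\tau$ in $I_1$. It follows that $X$ has density at most $1/2+5\tau<3/4$ in $I_0\cup I_1$. On the other hand, $X$ has density above $1-\tau$ in every dyadic interval $I$ with $x\in I\subseteq I_0$, since $(I\setminus X)\times J_0\subseteq B$. Thus $j(x)=j$, and symmetrically $j'(y)=j$.

The columns meeting $(X\times Y)\setminus B^*$ belong to $X$ and are covered by dyadic intervals in which $X$ has density at most $1/2+5\tau$. The maximal such intervals are disjoint, so these columns have density at most $1/2+5\tau$. The same holds for rows, and the first bound follows.

Finally, suppose $j(X)\notin\Lambda$. For each $y$, at most half of the $x\in X$ satisfy $j(x)=j'(y)\in\Lambda$. Hence $|X||Y|\le2|B^*|$.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
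Take the CSP of Theorem~\ref{thm:grid}, and let $N$ be its number of cells. Add a Boolean \emph{answer slot} whose rectangles are single cells. Each test now consists of a predicate on the Boolean slots and the requirement that the answer equal the addressed register bit. Let $D$ be the number of Boolean slots. By Lemma~\ref{lem:split}, in the NO case every split assignment leaves a constant fraction $\delta$ of the cells unsatisfied.

Identify the possible register contents with $[K]$, where $K=2^\ell=o(\log n)$. By padding, assume that $K\to\infty$. Let $\tau=\delta/100$, let $\zeta\le\tau^2/64$ be a constant power of $1/2$, and put
\[\theta=1-\zeta,\qquad\lambda=\theta/8,\qquad\kappa=2^{-D-8},\qquad u=\kappa\theta\zeta2^{-K}.\]

\paragraph{Construction.}
We first build an instance with prices. Every cell is drawn as the same array of $O(1)$ horizontal and vertical \emph{tracks}. The crossing of two tracks is a \emph{tile}. All tracks have thickness $1$, except for two horizontal tracks $M_0,M_1$ of thickness $\kappa$. Some tiles are \emph{active}. Objects of different roles use different tracks unless stated otherwise.

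\begin{itemize}
\item \emph{Boolean slots.} Each row bit has two objects $H_0,H_1$ that run through all of its cells, on tracks separated by an empty track. Each costs $2\lambda$ per cell. Each column bit similarly has two vertical objects $V_0,V_1$, costing $\lambda$ per cell.

In each cell, the slot also has two objects $a_0,a_1$ of price $2\lambda$ on a common vertical track. The object $a_v$ consists of one tile on the track of $H_v$ and one on the empty track. The five tiles $H_0\cap V_1$, $H_1\cap V_0$, $H_0\cap a_0$, $a_0\cap a_1$ and $a_1\cap H_1$ are active.

\item \emph{Predicate.} For each $\alpha\in\{0,1\}^D$, a vertical object $t_\alpha$ of price $\kappa\theta$ spans the cell. For every slot $i$, its crossing with the object $H_{\alpha_i}$ of that slot is active. If $\alpha$ fails the predicate, its crossing with an empty track is active too.

\item \emph{Memory.} One vertical track crosses $M_0$ and $M_1$ in two active \emph{memory tiles}. Divide each of these three tracks into $2^K$ strips, so that both tiles become copies of the grid in Lemma~\ref{lem:label}. Each strip contains a \emph{line}, a rectangle occupying a $\theta$ fraction of its thickness. Vertical lines run through the whole register, and horizontal lines span the cell. A line costs $u$ for each memory tile it crosses.

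The memory tile on $M_v$ contains the patches of all layers $j$ such that the addressed bit of content $j$ is $v$. Each patch costs $u$. Finally, the crossing of $M_v$ with the object $V_v$ of the answer slot is an active \emph{link tile}.
\end{itemize}

The \emph{energy} of a selection is its total price plus the uncovered active area. We account for it cell by cell.

\paragraph{Energy of the gadgets.}
A slot is \emph{proper with value $v$} in a cell if its selected objects there are exactly $H_v,V_v,a_{1-v}$. It then has energy $5\lambda$. Every other choice has energy at least $6\lambda$. Indeed, an uncovered tile costs $1$. If all five tiles are covered, selecting both $H$'s forces one $a$, selecting neither forces the other four objects, and selecting only $H_v$ forces $V_v$ and $a_{1-v}$.

In a memory tile, let $X$ and $Y$ be the columns and rows whose lines are \emph{not} selected. Let $f=\one[x\notin X]$ and $g=\one[y\notin Y]$. The energy per unit area at position $(x,y)$ is
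\[\one[F=0](1-\theta f)(1-\theta g)+\theta\zeta(f+g+2F).\]
Put $e_0=2\zeta-\zeta^2$. Outside $B$, this expression equals $e_0-\zeta^2\one_{X\times Y}$. On $B$, it is at least $3\theta\zeta\ge e_0+\zeta/2$. So the tile has energy at least
\begin{equation}\label{eq:tile}
\kappa\big(e_0+\zeta|B|/2-\zeta^2|X||Y|\big),
\end{equation}
with equality when $B=\emptyset$. The link tile on $M_v$ has energy $0$ if $V_v$ is selected, and $\kappa(\zeta+\theta|Y|)$ otherwise.

\paragraph{(Completeness)}
Given a satisfying assignment, make all slots proper with the assigned values. Select every $t_\alpha$ except the one matching these values. For a register with content $j$, take $X=\{x_j=0\}$. In a cell with answer $v$, take $Y=\{y_j=0\}$ and all patches of layer $j$ on $M_v$, and take $Y=\emptyset$ and no patches on $M_{1-v}$. Every cell has energy
\[E_0=5\lambda D+(2^D-1)\kappa\theta+\kappa(2e_0+\zeta-\zeta^2/4).\]
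The total price is a number $P_0$ that does not depend on the assignment.

\paragraph{(Soundness)}
Any selection defines a split assignment. A row bit is $1$ if its $H_1$ is selected, a column bit is $1$ if its $V_1$ is selected, and a register holds $j(X)$. We claim that every cell has energy at least $E_0-6\tau\kappa\zeta^2$, and that every unsatisfied cell has energy at least $E_0+\kappa\zeta^2/4$.

If some slot is not proper, both bounds hold, since $\lambda\ge1/9$ and $E_0\le5\lambda D+2^{-7}$. So assume that all slots are proper, and let $v$ be the answer.
\begin{itemize}
\item The predicate gadget has energy at least $(2^D-1)\kappa\theta$, and at least $2^D\kappa\theta$ if the predicate fails.
\item By \eqref{eq:tile} and $\theta\ge\zeta^2$, the memory tile and link tile on $M_{1-v}$ together have energy at least $\kappa(e_0+\zeta)$.
\item By \eqref{eq:tile}, Lemma~\ref{lem:label} and $\zeta\le\tau^2/64$, the memory tile on $M_v$ has energy at least $\kappa(e_0-\zeta^2(1/4+6\tau))$. It has energy at least $\kappa e_0$ if the addressed bit of $j(X)$ is not $v$.
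\end{itemize}
This proves the claim. In the NO case, the total energy is therefore at least $N(E_0+\kappa\zeta^2\delta/8)$.

\paragraph{Removing the prices.}
Every price is an integer multiple of $u$. Cut each object of price $mu$ into $m$ equal slices parallel to its track. Patches and horizontal lines stay whole. Add every inactive tile as a rectangle, and let $k$ be $P_0/u$ plus the number of inactive tiles. In the YES case, $k$ rectangles leave area $NE_0-P_0$ uncovered.

Now take any $k$ rectangles in the NO case. Choose $s,t\in[0,1)$ independently and uniformly. Select a vertical object if its slice at relative position $s$ was taken, a horizontal object if its slice at relative position $t$ was taken, and a patch if it was taken. The expected price is at most $uk=P_0+O(uN)$.

The boundaries of strips and lines divide the active tiles into rectangles. Each of these occupies the full thickness of every sliced object that meets it. So the expected uncovered active area equals the active area left uncovered by the $k$ rectangles. That area is thus at least
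\[NE_0-P_0+N\big(\kappa\zeta^2\delta/8-O(u)\big).\]
Since $u\to0$, the two cases differ by $\Omega(N)$, while the whole drawing has area $O(N)$. The instance has $O(2^KN)=\poly(n)$ rectangles.
\end{proof}

\section{Tight Hardness for Rotated Rectangles}\label{sec:tight}

In this section we prove Theorem~\ref{thm:tight}. Fix $\eps\in(0,1/2]$. Given a subfamily of sets, we write $F$ for the number of its members that contain a point.

\paragraph{Intuition.}
We start with a base instance that has an almost exact cover in the YES case and is much further from having one in the NO case. We then replace each set by copies of the whole instance, and repeat. In the NO case, each level forces a solution either to distribute its budget unevenly or to divide it among overlapping sets. Those sets are unable to coordinate. After many levels, no solution does noticeably better than a random one, which covers $1-1/e$.

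\subsection{The Base Instance}

The base instance lives on a square grid of \emph{pixels}. Its sets are segments and \emph{links}. The links lie in disjoint dyadic squares of a common size, called \emph{switches}. In a switch, each pixel of the upper left quadrant forms a link with the corresponding pixel of the lower right quadrant. Each pixel of the other two quadrants is a link by itself.

\begin{lemma}\label{lem:base}
Given a 3SAT instance of size $n$, there is a number $W=(\log\log\log n)^{O(1)}$ with the following property. For every power of two $G\ge2$, we can construct in $\poly(n,G)$ time a family $\cB$ of distinct segments and of links, with at most three members through each pixel, such that:
\begin{itemize}
\item (YES) Some subfamily has $\Ex|F-1|\le G^{-2}$ and uses all or none of the links of each switch.
\item (NO) Every subfamily has $\Pr[F\ne1]\ge c$, where $c=\Theta(1/(W^2G))$.
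\end{itemize}
\end{lemma}
\begin{proof}
Take the CSP of Theorem~\ref{thm:grid}, refine its grid to a square, and consider split assignments. With $O(1)$ auxiliary $0/1$ variables, the condition that a cell is satisfied can be written as $O(1)$ integer equations of the forms $a=1$ and $a=b+d$, each on distinct variables. Indeed, these express negation, and $z=x\wedge y$ is expressed by $x=z+p$, $y=z+q$, $s=p+q$.

\paragraph{Construction.}
Divide each cell into $W\times W$ \emph{squares} of $G\times G$ pixels, where $W=O(\ell)$ is a power of two. Number the rows and columns of squares from $0$. A \emph{wire} is a segment running along the first pixel row of a row of squares, or along the first pixel column of a column of squares.

Every column bit, register bit and auxiliary variable has a vertical wire in its own even-numbered column. Every row bit has a horizontal wire in its own row. A wire runs through all cells that share its bit. Squares are \emph{plain} unless specified below. In a plain square, every single pixel is a set, except a pixel where two wires cross.

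\begin{itemize}
\item A \emph{negation} of two wires is placed on the square where they cross. All other pixel rows and pixel columns of that square are sets. A negation ties each row bit to an auxiliary variable, so we may assume that the equations involve only vertical wires.
\item An equation $a=1$ gets its own row. In its square on the wire $a$, the single pixels of the wire are omitted.
\item An equation $a=b+d$ gets its own rows $2i$ and $2i+1$, carrying wires $h'$ (below) and $h$ (above) that span the cell. Negations tie $h$ to $a$ and $h'$ to $b$. These two rows, the column of $d$, and the next column form a switch. Its upper left square contains rows and columns as in a negation of $h$ and $d$. In its lower right square, the pixel rows other than $h'$ are sets. Its other two squares are plain. The purpose of the switch is to enforce $h'=h+d$.
\end{itemize}
Every pixel lies in at most three sets.

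\paragraph{(Completeness)}
Select the wires of value $1$. Cover each negation by rows or by columns. In a switch with $h'=h=d=0$, select all links. In any other switch, cover the lower right square by rows, and the upper left square by rows if $h=1$ and by columns if $d=1$. Cover the rest by single pixels. We can have $F\ne1$ only where two wires cross, and there $F\le2$. There is at most one such pixel per square.

\paragraph{(Soundness)}
Identify each set with the indicator that it is selected. Number the pixel rows and columns of a square from $0$, so that wires have index $0$. For a negation let $E(i,j)=\mathrm{col}_i+\mathrm{row}_j-1$. For a switch let $E(i,j)=\mathrm{col}_i+\mathrm{row}_j-\mathrm{row}'_j$, where $\mathrm{row}'$ refers to the lower right square. If $E(i,j)\ne0$, then $F\ne1$ at pixel $(i,j)$ of the negation, or at one of the two linked pixels $(i,j)$ of the switch.

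In both cases $E(0,0)=E(i,0)+E(0,i)-E(i,i)$ for every $i$. So if the wires violate the intended equation $E(0,0)=0$, at least $G-1$ pixels have $F\ne1$. The same is true for a violated equation $a=1$. By Lemma~\ref{lem:split}, a constant fraction of the cells contain a violation.
\end{proof}

\subsection{The Gain from One Level}

We measure progress with the increasing concave functions
\[\varphi_a(\beta)=\int_0^\beta e^{-as}\,ds=\frac{1-e^{-a\beta}}{a}\qquad(0<a\le1).\]
They interpolate between the coverage $\beta$ of disjoint sets and the coverage $1-e^{-\beta}$ of small random sets. Note that $0\le\varphi_a(\beta)-\varphi_{a+\Delta}(\beta)\le\Delta\beta^2/2$.

\begin{lemma}\label{lem:gain}
In the NO case there is a number $\Delta=\Theta_\eps(c)$ with $\Delta\le\eps/2$ for which the following holds. Let $a\in[\eps/2,1-\eps]$. For $Q\in\cB$, let $p_Q\in[0,1]$ and $\beta_Q\ge0$ satisfy $p_Q\le\varphi_a(\beta_Q)$. Then, for a uniformly random pixel $b$,
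\[\Ex\Big[1-\prod_{Q\ni b}(1-p_Q)\Big]\le\varphi_{a+\Delta}\Big(\Ex\sum_{Q\ni b}\beta_Q\Big).\]
\end{lemma}
\begin{proof}
Write $P(b)$ for the expression in brackets. Let $M(b)=\sum_{Q\ni b}\beta_Q$ and $\beta=\Ex M$. Define $\beta_0$ by $\varphi_{1-\eps/2}(\beta_0)=1$, and put $\gamma=\eps e^{-2\beta_0}/64$ and $\Delta=2\gamma c$. The claim is trivial unless $0<\beta<\beta_0$.

We have $\varphi_a(M_1+M_2)=\varphi_a(M_1)+\varphi_a(M_2)-a\varphi_a(M_1)\varphi_a(M_2)$, and $s+t-ast$ is nondecreasing in $s,t\in[0,1/a]$. Hence $0\le P_i\le\min\{1,\varphi_a(M_i)\}$ implies
\begin{equation}\label{eq:union}
P_1+P_2-P_1P_2\le\varphi_a(M_1+M_2)-(1-a)P_1P_2.
\end{equation}
In particular $P\le\varphi_a(M)\le T(M)$, where $T$ is the tangent to $\varphi_a$ at $\beta$.

Consider the subfamily $\{Q:\beta_Q>\beta/2\}$. We claim that $P\le T(M)-\gamma\beta^2$ at every pixel where this subfamily has $F\ne1$. If $|M-\beta|\ge\beta/4$, the claim follows from $-\varphi_a''\ge(\eps/2)e^{-2\beta_0}$ on $[0,5\beta/4]$.

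Otherwise, the sets through the pixel can be divided into two groups whose sums $M_1,M_2$ are both at least $\beta/8$. This is clear if $F\ge2$. If $F=0$, add sets to the first group until its sum reaches $\beta/8$; that sum is then at most $5\beta/8$, while $M>3\beta/4$. Now apply \eqref{eq:union} with $P_i=\min\{1,\varphi_a(M_i)\}\ge(\beta/8)e^{-\beta/8}$. The left side is at least $P$, and $(1-a)P_1P_2\ge\gamma\beta^2$.

Taking expectations gives $\Ex P\le\varphi_a(\beta)-c\gamma\beta^2\le\varphi_{a+\Delta}(\beta)$.
\end{proof}

\subsection{Making Copies Independent}

A \emph{ridge function} is a measurable function from the plane to $[0,1]$ that is constant along the lines of some direction. Inside a small region, a union of very long objects looks like a ridge function. We now arrange copies of an instance at scales that ridge functions cannot predict.

\begin{lemma}\label{lem:panels}
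Let $\cG$ consist of $N$ convex polygons in the unit square, and let $q$ be a sufficiently large power of two. In time $2^{\poly(q)}(Nq)^{O(q)}$ we can partition the unit square into $(Nq)^{O(q)}$ dyadic rectangles of equal area, called \emph{panels}, with the following property.

Place an affine copy of $\cG$ in each panel and select any of the polygons. Let $U$ be the indicator of the uncovered set, and let $\bar U$ equal the average of $U$ on each panel. Then every product $H$ of three ridge functions satisfies
\[\Big|\int(U-\bar U)H\Big|=O(q^{-1/2}).\]
\end{lemma}
\begin{proof}
Scale the square to $\Omega=[0,M]^2$, where $M=q^{32}$.

\paragraph{A pseudorandom coloring.}
Color the unit squares of $\Omega$ with colors $1,\ldots,q$. Let $\Omega_j$ be the region of color $j$, and let $\chi_j=\one_{\Omega_j}-\one_\Omega/q$. We require that for every $j$ and all distinct $v_1,\ldots,v_8\in\mathbb{Z}^2$,
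\[\Big|\sum_{g\in\mathbb{Z}^2}\prod_{i=1}^8\chi_j(g+v_i)\Big|\le M^{3/2},\]
where unit squares are identified with lattice points. For a random coloring, each sum has mean zero and changes by $O(1)$ when one square is recolored. By the bounded differences inequality, each condition fails with probability $e^{-\Omega(M)}$. Up to translation only $\poly(M)$ conditions are nontrivial. So a suitable coloring exists, and we find one by exhaustive search.

Let $A$ be a ridge function that is constant along a unit vector $e$, and let $f$ be supported in a set of diameter $O(M)$. Let $s,s'$ be independent and uniform in $[0,M]$. By Cauchy--Schwarz,
\[\Big|\int fA\Big|^2=\Big|\int A(z)\,\Ex_s f(z+se)\,dz\Big|^2\le O(M^2)\,\Ex\int f(z)f(z+(s-s')e)\,dz.\]
Using this three times removes the three factors of $H$:
\[\Big|M^{-2}\int\chi_jH\Big|^8\le O(M^{-2})\,\Ex\int\prod_{I\subseteq\{1,2,3\}}\chi_j\Big(z+\sum_{i\in I}(s_i-s_i')e_i\Big)dz.\]
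Except with probability $O(1/M)$, the eight shifts are at distance more than $2$ from each other. In that case, fixing the fractional part of $z$ shows that the integral is at most $M^{3/2}$. Thus, for every product $H$ of three ridge functions,
\begin{equation}\label{eq:disc}
\Big|\int\chi_jH\Big|=O(M^{2-1/16})=O(M^2/q^2).
\end{equation}

\paragraph{The panels.}
Let $\Lambda\in[Nq,2Nq)$ be a power of two. Cut each square of color $j$ into panels of width $w_j=\Lambda^{-2j}$ and height $h_j=\Lambda^{-2(q+1-j)}$. Let $T_j$ be convolution with the centered Gaussian density of standard deviations $(w_j/\Lambda,h_j/\Lambda)$, minus convolution with that of standard deviations $(w_j\Lambda,h_j\Lambda)$.

Let $f$ be the restriction of $U-\bar U$ to one panel of color $j$, and rescale the panel to a unit square. The discontinuities of $f$ have total length $O(N)$, so the first convolution changes $f$ by $O(N/\Lambda)$ in $L^1$. Since $f$ has mean zero, the second convolution has $L^1$ norm $O(1/\Lambda)$. Summing over the panels and using that $T_j$ is self-adjoint, we get
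\begin{equation}\label{eq:band}
\Big|\int(U-\bar U)H\Big|\le M\Big(\sum_j\int_{\Omega_j}(T_jH)^2\Big)^{1/2}+O(M^2/q).
\end{equation}

The function $(T_jH)^2$ is a signed average, of total weight at most $4$, of products of two translates of $H$. Each such product is again a product of three ridge functions. By \eqref{eq:disc},
\[\sum_j\int_{\Omega_j}(T_jH)^2\le\frac1q\sum_j\int_\Omega(T_jH)^2+O(M^2/q).\]
To bound the last sum, set $H$ to zero outside $[-1,M+1]^2$. This changes $T_jH$ on $\Omega$ by $O(\Lambda^{-2})$. With $g(s)=e^{-s^2/2}$, the Fourier multiplier of $T_j$ at $(\nu_1,\nu_2)$ lies in $[0,1]$ and is at most
\[\big(g(\nu_1w_j/\Lambda)-g(\nu_1w_j\Lambda)\big)+\big(g(\nu_2h_j/\Lambda)-g(\nu_2h_j\Lambda)\big).\]
Both differences telescope over $j$, so the multipliers sum to at most $2$. Plancherel's theorem gives $\sum_j\int_\Omega(T_jH)^2=O(M^2)$. Hence the right side of \eqref{eq:band} is $O(M^2q^{-1/2})$.
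\end{proof}

\subsection{Substitution}

Consider a selection of polygons in the unit square. Its \emph{mass} is $\int F$ and its \emph{defect} is $\int|F-1|$. A family is \emph{$(a,\mu)$-sound} if, for every $\beta$, every selection of mass $\beta$ covers area at most $\varphi_a((1+\eps)\beta)+\mu$.

Let the base instance $\cB$ have $2^r\times2^r$ pixels, and put $\eta=G^{-2}$.

\begin{lemma}\label{lem:subst}
Let $\cG$ consist of $N$ parallelograms of equal area in the unit square, and let $q\ge\max\{r,G\}$ be a sufficiently large power of two. In time $2^{\poly(q)}(Nq)^{O(rq)}$ we can construct a family $\cG^+$ in the unit square, consisting of $(Nq)^{O(rq)}$ affine copies of $\cG$ of equal area, such that:
\begin{itemize}
\item (YES) If a selection from $\cG$ has defect $d$, then repeating it in suitable copies gives a selection from $\cG^+$ of defect at most $(1+\eta)d+O(\eta)$.
\item (NO) If $\cG$ is $(a,\mu)$-sound with $a\in[\eps/2,1-\eps]$, then $\cG^+$ is $(a+\Delta,\ 3\mu+O(r/\sqrt q))$-sound.
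\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:panels}, and let $N'$ be the total number of panels and polygons in the resulting arrangement. Choose $L=O(q\log(Nq))$ so that $2^L\ge rqN'$ and every panel has sides at least $2^{-L}/\eta$.

\paragraph{Construction.}
Parse the binary expansion of each coordinate of a point $z=(x,y)$ as
\[0.\,w_0\,b_1\,w_1\,b_2\cdots w_{r-1}\,b_r\,w_r,\]
where the $b_i$ are single bits, $w_0,\ldots,w_{r-1}$ have $L$ bits each, and $w_r$ is the infinite tail. The bits $b_i$ of the two coordinates specify a pixel $b(z)$. Let $\omega(z)$ consist of all other bits. For uniform $z$, the variables $b$ and $\omega$ are independent and $b$ is uniform.

Put $\sigma_l=2^{-l(L+1)}$ and $A=2^{-L}\sigma_r^2$. We define $O(r)$ \emph{types} of \emph{frames}, all of area $A$.
\begin{itemize}
\item For a horizontal segment $Q\in\cB$ whose interval of columns has level $l$, tile $b^{-1}(Q)$ by dyadic frames of width $\sigma_l$ and height $A/\sigma_l$. Segments consisting of one pixel count as horizontal. There is one type for each $l$.
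\item Vertical segments are treated symmetrically.
\item Let the switches have level $l$. The preimage of a switch is a union of squares of side $\sigma_l$. Consider the parallelograms on which $y$ lies in a dyadic interval of length $\eta\sigma_l$ and $x+y$ lies in a dyadic interval of length $A/(\eta\sigma_l)$. Those contained in one of the squares are the frames of the \emph{diagonal} type. They cover all but an $O(\eta)$ fraction of the squares.
\end{itemize}
Frames of one type are disjoint. We obtain $\cG^+$ by mapping the arrangement of Lemma~\ref{lem:panels} affinely onto every frame.

\paragraph{(Completeness)}
Take the frames that belong to the subfamily given by Lemma~\ref{lem:base}. Their total area is at most $1+\eta$, and as a selection of polygons they have defect $O(\eta)$. Using the given selection in each of their panels adds at most $(1+\eta)d$ to the defect.

\paragraph{(Soundness)}
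Fix a selection from $\cG^+$. For each type $\tau$, let $U_\tau$ indicate that a point is not covered by a selected polygon from a frame of type $\tau$. Let $\bar U_\tau$ be its average over the panels of that type, with value $1$ outside the frames. The uncovered area is $\int\prod_\tau U_\tau$. We claim that
\begin{equation}\label{eq:indep}
\int\prod_\tau U_\tau=\int\prod_\tau\bar U_\tau\pm O(r/\sqrt q).
\end{equation}

Let $\tau'\ne\tau$. Some side of a $\tau'$-frame is $\Omega(2^L)$ times longer than every parallel chord of a $\tau$-frame. If the long sides of the two types are not parallel, take the long side of $\tau'$: it has length at least $\sigma_r$, while the chords have length $O(2^{-L}\sigma_r)$. If they are parallel, the two types are rectangles of equal area whose lengths differ by a factor of at least $2^L$, so one of the two sides works.

A line parallel to this side crosses $O(N')$ boundaries of polygons and panels in each $\tau'$-frame. So the chords of $\tau$-frames in this direction that meet such a boundary have total area $O(N'2^{-L})$. On all other chords, $U_{\tau'}$ and $\bar U_{\tau'}$ are constant. The side is always horizontal, vertical, or parallel to $x+y=0$.

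Now replace $U_\tau$ by $\bar U_\tau$, one type at a time. On each $\tau$-frame, the product of the other factors agrees with a product of three ridge functions, apart from exceptional sets of total area $O(rN'2^{-L})=O(1/q)$. By Lemma~\ref{lem:panels}, the replacement changes the integral by $O(q^{-1/2})$. This proves \eqref{eq:indep}.

Next, fix $\omega$ and $Q\in\cB$. All points $z$ with $\omega(z)=\omega$ and $b(z)\in Q$ lie in one panel of the type of $Q$. For a horizontal segment of level $l$, this is because they have the same $y$, and their $x$-coordinates lie in one dyadic interval of length $2^{-L}\sigma_l$. The vertical case is symmetric. For a link, they have the same $x+y$, and their $y$-coordinates lie in one such interval. The only exception is a link whose points all lie outside the diagonal frames.

Let $p_Q(\omega)$ and $\beta_Q(\omega)$ be the covered area and the mass of the selection in the copy of $\cG$ in that panel, relative to the area of the panel. In the exceptional case set both to zero. Then
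\[\int\prod_\tau\bar U_\tau=\Ex_\omega\Ex_b\prod_{Q\ni b}(1-p_Q(\omega)),\]
and the total mass is $\Ex_\omega\Ex_b\sum_{Q\ni b}\beta_Q(\omega)$.

By assumption, $p_Q\le\varphi_a((1+\eps)\beta_Q)+\mu$. Replacing each $p_Q$ by $\max\{0,p_Q-\mu\}$ changes the product by at most $3\mu$, since it has at most three factors. Apply Lemma~\ref{lem:gain} for each $\omega$ to these values and the numbers $(1+\eps)\beta_Q$. Jensen's inequality over $\omega$, together with \eqref{eq:indep}, completes the proof.
\end{proof}

We can now put everything together.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $t=\lceil1/\Delta\rceil=\Theta_\eps(W^2G)$. Choose $G=\Theta_\eps(W^2)$ large enough that $t\eta\le\eps$. For large $n$ we have $t\le\log\log n$ and $r=O(\log n)$. Choose a power of two $q=(\log n)^{O(1)}$ with $q\ge G$ and $3^tr/\sqrt q\le\eps$.

Let $s=\lceil1/\eps\rceil$, and start with the partition of the unit square into $s^2\times s^2$ equal squares. Selecting all of them gives defect zero. This family is $(\eps/2,0)$-sound, by concavity and $\varphi_{\eps/2}(1+\eps)\ge1$.

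Apply Lemma~\ref{lem:subst} until $a>1-\eps$, which takes at most $t$ steps. The result consists of \emph{large} parallelograms of equal area, each divided into $s^4$ \emph{small} ones. In the YES case, some selection of large parallelograms has defect $O(t\eta)=O(\eps)$. In the NO case, the family of small parallelograms is $(1-\eps,O(\eps))$-sound.

\paragraph{From parallelograms to rectangles.}
Let a large parallelogram have side vectors $e_1,e_2$ with $\|e_1\|\ge\|e_2\|$. Choose $\alpha\in[-1,1]$ so that $e_2'=e_2-\alpha e_1$ is orthogonal to $e_1$. Tile the plane by translates of the rectangle spanned by $e_1/s$ and $e_2'/s$, and keep those inside the parallelogram.

In coordinates where the parallelogram is a unit square, each rectangle has area $s^{-2}$ and diameter $O(1/s)$. Hence the kept rectangles cover all but an $O(\eps)$ fraction of the parallelogram. Moreover, each is covered by small parallelograms whose total area is $1+O(\eps)$ times its own. Both statements remain true if we cut every rectangle into two triangles.

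The final instance consists of all these rectangles, or all these triangles. They have equal area, and we let $k$ be the integer part of its reciprocal.

\paragraph{(Completeness)}
Some selection has defect $O(\eps)$. It has mass at most $1+O(\eps)$ and covers area $1-O(\eps)$. After discarding any objects in excess of $k$, it still covers area $1-O(\eps)$.

\paragraph{(Soundness)}
Any $k$ objects are covered by small parallelograms of mass at most $1+O(\eps)$. Their union therefore has area at most
\[\varphi_{1-\eps}(1+O(\eps))+O(\eps)=1-1/e+O(\eps).\]

\paragraph{Analysis of running time.}
Each substitution multiplies the logarithm of the instance size by $(\log n)^{O(1)}$. So the size and the construction time are at most
\[2^{(\log n)^{O(\log\log n)}}=2^{n^{o(1)}},\]
and all coordinates are rational with $n^{o(1)}$ bits. The area of a union of planar polygons can be computed in polynomial time. The constants in the $O(\eps)$ terms are absolute. Hence a polynomial-time algorithm with any constant factor above $1-1/e$ would, for small enough $\eps$, decide 3SAT in time $2^{n^{o(1)}}$.
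\end{proof}

\paragraph{Remark.}
The same size bound shows that Theorem~\ref{thm:tight} also excludes quasi-polynomial-time algorithms.

\end{document}
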